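# GreedTok Is a 0.3287-Approximation, by Locality and One Induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** GreedTok (Lim et al., 2025) builds a tokenizer's vocabulary by repeatedly committing the string that saves the most tokens. Baliga, Xie and Byju (2026) showed that it always saves at least 0.3287 of the optimum. Their proof replays greedy's history inside each optimal token and builds distributions on substrings by two separate inductions. We give a short, self-contained proof of the same theorem, with slightly better constants for budgets 3, 4 and 5. The key fact is that the segmentation between two surviving token boundaries depends only on the text between them. The occurrences of an optimal token therefore give a family of sets, any two of which agree between their common points. One induction bounds every such family, with no reference to strings or to the order of greedy's choices.

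## 1 Introduction

A language model pays for every token it reads, so its vocabulary should cut text into few pieces. Finding the best vocabulary of a given size $k$ is NP-hard [6]. GreedTok [6] instead picks one string at a time and never undoes a merge. Baliga, Xie and Byju [1] proved that this keeps a constant fraction of the optimal savings on every corpus. We ask: *how much does one need to know about greedy's run to prove it?*

**What goes wrong: holes.** Let `abcde` be an optimal token, and number its boundaries $0,\dots,5$. If greedy commits `bcd`, an untouched occurrence keeps the boundaries $\{0,1,4,5\}$, with holes at $2$ and $3$. In another occurrence an earlier token may have swallowed `ab` from the left. There `bcd` is blocked and $\{2,3,4,5\}$ survives. A substring can be used only where both its ends survive, and the analysis must find one substring that still pays well across all these differently damaged occurrences.

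**Results.** Write $\mathrm{GT}_k$ and $\mathrm{OPT}_k$ for the savings of GreedTok and of the best vocabulary with budget $k$.

1. **The main lower bound of [1], at full strength** (Theorem 5). We have $\mathrm{GT}_k\ge0.3287\,\mathrm{OPT}_k$, with the same closed-form constant, for every corpus, budget and tie-breaking rule, and for both the exact and the lazy loop.
2. **Better constants for small budgets** (Theorem 5). For $k=3,4,5$ we obtain $\frac{23}{54},\frac{101}{256},\frac{2357}{6250}$ in place of $\frac7{18},\frac{239}{640},\frac{1363}{3750}$.

**Key ideas.** If two occurrences of a token both keep boundaries $a$ and $b$, they keep the same boundaries in between. We call this *consistency*. It compares occurrences with each other, where [1] describes each one through greedy's history. Consistency survives the deletion of any boundary, so passing to a smaller instance needs no argument. It also supplies the induction step: the leftmost hole divides the boundaries into three parts, and no occurrence meets all three.

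**Prior and concurrent work.** Lim et al. [6] introduced GreedTok without a worst-case guarantee. The closest work is [1], which proves the bound $0.3287$ and shows that no constant above $0.33862$ holds. Ion et al. [5] prove guarantees for two other greedy rules with the same objective, and [2] determines the asymptotic worst case of byte-pair encoding (BPE) with replacement counts. Section 6 says which ideas we borrow.

**What is new.** The table compares the two proofs. No result of [1] is assumed.

| Step | In [1, Appendices B–D] | Here |
|---|---|---|
| Overlapping occurrences | shift lemma | locality (Lemma 6) |
| Possible damage | run windows, ordered window sets, history lemma | locality again |
| Base case | five explicit constructions | one sliding window (Lemma 2) |
| Smaller instances | embedding and restriction lemmas | delete points |
| Induction | one for $\beta\ge2$, another for $\beta=1$ | one (Theorem 3), then interpolation |

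**Roadmap.** Section 2 gives the model and Section 3 an overview. Section 4 treats the case without holes, Section 5 the general case, and Section 6 related work and limitations. Appendix A proves locality, and Appendix B solves the recursion.

## 2 Model

The model is that of [1].

**Corpus and savings.** A corpus is a finite set of words $w$ with counts $c_w\ge1$. The *positions* of $w$ are its character boundaries $0,\dots,|w|$. An *occurrence* of a string $x$, $|x|\ge2$, is a stretch of a word from position $s$ to position $e=s+|x|$ that spells $x$. Its *ends* are $s$ and $e$, and the positions strictly between them are *inside* it. Two occurrences are *disjoint* if they share no character. For an occurrence $P$, let $c_P$ be the count of its word. Then $\mathrm{OPT}_k$ is the maximum of $\sum_Pc_P(|P|-1)$ over families of pairwise disjoint occurrences that spell at most $k$ distinct strings.

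**GreedTok.** Each position is either a *cut* or *covered*, and initially all are cuts. An occurrence is *valid* if both its ends are cuts. Its *gain* is the number of cuts inside it, and *committing* it covers them. The *scan* of $x$ goes through each word from left to right and *places* each valid occurrence of $x$ that is disjoint from the one placed last. The *score* $\mathrm{Sc}_t(x)$ is the count-weighted gain of the placed occurrences, evaluated after $t$ steps.

Step $t+1$ chooses a substring $x_{t+1}$ of maximum score among those of length at least $2$ not chosen before, and commits its placed occurrences. Ties are broken arbitrarily. Let $g_{t+1}$ be this score, or $0$ if no candidate remains. Then $G_t=g_1+\dots+g_t$ is the count-weighted number of covered positions, and $\mathrm{GT}_k=G_k$.

The *lazy loop* of [6, Algorithm 1], read as in [1], stores for each candidate its score at some earlier time. It refreshes a largest stored score, and accepts a candidate once its stored score is both current and largest.

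## 3 Technical overview

**1. From greedy to sets.** Fix a time $t$ and an optimal token, and record the surviving cuts of each of its optimal occurrences. These sets are consistent. They also cannot share many points too often, since a substring would then score more than $g_{t+1}$. Nothing else about greedy is used.

**2. One induction.** Without holes, the sets are intervals, and a sliding window shows that they miss many points. With holes, we either delete one often-missed point or divide the sets into three groups, each living on fewer points.

**3. The recursion.** Missed points are covered positions, which greedy has already collected. Summing over the optimal tokens gives the lines of [1]: for every integer $\beta\ge1$,
$$k\,g_{t+1}\ \ge\ \frac{\beta}{\beta+1}\,\mathrm{OPT}_k-\beta\,G_t. \tag{1}$$
One integral turns them into the constant.

## 4 Warm-up: families without holes

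**Families.** Let $C$ be an ordered set of $N+2$ *points*, $N\ge1$, which we label $0,\dots,N+1$. A *family* on $C$ is a finite list of subsets $U\subseteq C$, its *members*, with weights $c_U>0$ of total $W$. A *hole* of $U$ is a point not in $U$ that lies between two points of $U$. The family is

- *consistent* if any two members that both contain points $a<b$ contain the same points between $a$ and $b$;
- *$g$-bounded*, for $g\ge0$, if $(|S|-2)\sum_{U\supseteq S}c_U\le g$ for every $S\subseteq C$.

Both properties are preserved when we discard members, and when we delete points from $C$ and from every member.

For an occurrence $P$ that starts at position $s$, let $U_P$ be the set of $e\in\{0,\dots,|P|\}$ such that $s+e$ is a cut at time $t$.

**Lemma 1 (Greedy's families).** *For pairwise disjoint occurrences $P$ of one string, the sets $U_P$ with weights $c_P$ form a consistent $g_{t+1}$-bounded family. This holds for both loops.*

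The proof is in Appendix A.

**Cost.** The *list* of $C$ is
$$0,\ 1,1,\ 2,2,\ \dots,\ N,N,\ N+1 .$$
It names the two ends of each character of a token of length $N+1$. The *cost* $d(U)$ is the number of its $2N+2$ entries that are not in $U$. For integers $0\le q\le N$ put
$$M(N,q)=\frac{\lfloor q/2\rfloor}{N-\lceil q/2\rceil}+\frac{\lceil q/2\rceil}{N-\lfloor q/2\rfloor}.$$
Throughout, a fraction with numerator $0$ is read as $0$.

**Lemma 2 (Sliding window).** *If no member of a $g$-bounded family has a hole, then for every integer $0\le q\le N$,*
$$\sum_Uc_U\,(q-d(U))\ \le\ g\,M(N,q). \tag{2}$$

*Proof.* Entry $s$ of the list is the point $\lfloor s/2\rfloor$. For $s=1,\dots,q$, let $S_s$ be the interval of points from entry $s$ to entry $s+2N+2-q$. The $2q$ entries used as ends are distinct. A member without holes contains $S_s$ unless it misses one of its ends, so $U$ contains at least $q-d(U)$ of the $q$ intervals. By $g$-boundedness, the left side of (2) is at most $\sum_s g/(|S_s|-2)$.

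Now $|S_s|-2$ equals $N-\lceil q/2\rceil$ for the $\lfloor q/2\rfloor$ even values of $s$, and $N-\lfloor q/2\rfloor$ for the $\lceil q/2\rceil$ odd values. These numbers are positive whenever they occur, and the sum is $g\,M(N,q)$. ∎

## 5 GreedTok on every corpus

In a consistent family, holes never help the adversary.

**Theorem 3 (Structural theorem).** *Inequality (2) holds for every consistent $g$-bounded family on $N+2$ points and every integer $0\le q\le N$.*

**Corollary 4 (Lines).** *For such a family and every integer $\beta\ge1$,*
$$g\ \ge\ \frac{\beta}{\beta+1}\,NW-\frac\beta2\sum_Uc_U\,d(U).$$

With Lemma 1 this gives (1), and hence the main result (Appendix B).

**Theorem 5 (Main lower bound).** *For all corpora, budgets $k\ge1$ and tie-breaking rules, and for the exact and the lazy loop,*
$$\mathrm{GT}_k\ \ge\ \gamma\,\mathrm{OPT}_k,\qquad \gamma=\frac12-\frac1{3e}\Big(\frac95\Big)^{1/2}\Big(\frac{10}9\Big)^{1/4}\Big(\frac{15}{14}\Big)^{1/5}=0.32874\ldots$$
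*For $k=1,2,3,4,5$, the constant $\gamma$ can be replaced by $1,\ \frac12,\ \frac{23}{54},\ \frac{101}{256},\ \frac{2357}{6250}$ respectively.*

Theorem 3 of [1] has the constants $1,\frac12,\frac7{18},\frac{239}{640},\frac{1363}{3750}$ for $k\le5$ and $\gamma$ for $k\ge6$, so it follows from Theorem 5.

### 5.1 Proof of Theorem 3

Put $\mu(N,q)=2q/(2N-q)$. We use two estimates:
$$M(N,q)\le\mu(N,q),\qquad\text{and}\qquad \mu(N-1,q-1)\le M(N,q)\ \text{ if }q\ge2. \tag{3}$$
For $q\le1$ the first is immediate. For $q\ge2$, the function
$$s\mapsto\mu(N+s,q+s)=2-\frac{4(N-q)}{2N-q+s}$$
is nondecreasing and concave on $[-1,1]$. If $q$ is even, $M(N,q)$ is its value at $0$. If $q$ is odd, $M(N,q)$ is the average of its values at $\pm1$. Both estimates follow.

We prove (2) by induction on $N$. Discard every member with $d(U)\ge q$, which cannot decrease the left side. If no remaining member has a hole, Lemma 2 applies. Otherwise $N\ge q\ge3$, because a hole costs $2$. By (3), it now suffices to bound the left side by $g\,\mu(N-1,q-1)$.

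**Case 1: some neighbouring points $e,e+1$ lie in no common member.** Let $m_p$ be the weight of the members that miss $p$, so that $m_e+m_{e+1}\ge W$.

- If one of the two points is an end of $C$, delete it. The list loses one copy of $e$ and one of $e+1$.
- Otherwise delete the one with larger $m_p$. The list loses both copies of it.

Either way $\sum_Uc_Ud(U)$ falls by at least $W$. So the left side of (2) is at most that of the smaller family with $q-1$ in place of $q$. By induction and (3), this is at most $g\,\mu(N-1,q-1)$.

**Case 2: every two neighbouring points lie in a common member.** Let $a+1$ be the leftmost point that is a hole of some member, say of $U_0$. Partition $C$ into
$$A=\{0,\dots,a\},\qquad I=\{p>a:\text{ some member contains }a,\ a+1\text{ and }p\},\qquad B=C\setminus(A\cup I).$$

*Every member avoids one of the three parts.* Suppose $U$ meets both $A$ and $I\cup B$. Then $a\in U$, since $a$ is not a hole. If $a+1\in U$, then $U$ avoids $B$ by the definition of $I$. If $a+1\notin U$, then $U$ avoids $I$: if it contained $p\in I$, it would be inconsistent with a member containing $a$, $a+1$ and $p$.

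*Every part is nonempty and is avoided by some member.* The member $U_0$ avoids $I$ and has a point beyond $a$, so $B\ne\emptyset$. Some member contains $a$ and $a+1$; it avoids $B$, and shows that $a+1\in I$. For $b=\min B$ we therefore have $b-1\in I$, and a member containing $b-1$ and $b$ must avoid $A$.

For $X\in\{A,I,B\}$, let $\omega_X$ be the number of entries of the list that lie in $X$. A member avoiding $X$ costs at least $\omega_X$, so $\omega_X<q$. Each part contains at most one end of $C$, so $\omega_X\ge2|X|-1$. Thus $N_X=N-|X|$ and $q_X=q-\omega_X$ satisfy
$$1\le q_X\le N_X,\qquad 2N_X-q_X\ge2N-q-1,\qquad \sum_Xq_X=3q-(2N+2)\le q-2 .$$

Assign each member to one part that it avoids, and regard the members assigned to $X$ as a family on $C\setminus X$. No point of $C\setminus X$ appears more often in the new list than in the old one, so the cost of each of these members falls by at least $\omega_X$. Induction and (3) give
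$$\sum_Uc_U(q-d(U))\ \le\ g\sum_X\mu(N_X,q_X)\ \le\ g\,\frac{2(q-2)}{2N-q-1}\ \le\ g\,\mu(N-1,q-1).\qquad∎$$

### 5.2 Proof of Corollary 4

We want (2) at $q=2N/(\beta+1)$, so we interpolate between two integers. Write $N=(\beta+1)j+\rho$ with integers $j,\rho$ and $-\frac{\beta+1}2<\rho\le\frac{\beta+1}2$. Put
$$\epsilon=\operatorname{sgn}\rho,\qquad\lambda=\frac{2|\rho|}{\beta+1},\qquad n=N-j=\beta j+\rho .$$
Then $2N/(\beta+1)=2j+\lambda\epsilon$, and both $2j$ and $2j+\epsilon$ lie in $[0,N]$. We have $M(N,2j)=2j/n$ and
$$M(N,2j+\epsilon)-M(N,2j)=\frac\epsilon n\Big(1+\frac j{n-\epsilon}\Big)\ \le\ \frac\epsilon n\cdot\frac{\beta+1}\beta .$$
The inequality holds because $n-\epsilon\ge\beta j$ if $\epsilon=1$, and $0<n-\epsilon\le\beta j$ if $\epsilon=-1$. Adding (2) for $q=2j$ and for $q=2j+\epsilon$, with weights $1-\lambda$ and $\lambda$, gives
$$\frac{2NW}{\beta+1}-\sum_Uc_Ud(U)\ \le\ g\Big(\frac{2j}n+\frac{2\rho}{\beta n}\Big)=\frac{2g}\beta .\qquad∎$$

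## 6 Related work, provenance and limitations

**Connections.** Several ingredients come from [1]: crediting greedy with substrings of optimal tokens, charging covered positions to $G_t$, the lines (1), and the closed form of $\gamma$. The intervals of Lemma 2 appear in the base case of its $\beta=1$ induction. Adding three bounds with reduced targets follows the straddling case of that induction. Our contribution is to show that consistency alone suffices, to obtain the three parts from the leftmost hole, and to derive every line from one inequality.

Locality is known for BPE [3, Lemma 2], and [1, Appendix G] uses it for BPE on fixed alphabets. Lemma 6 is the same argument for GreedTok, and the history lemma of [1] is a related, more detailed statement. The term *consistent* comes from systems of shortest paths; see Bodwin [4].

The $20$-character example of [1], which shows that the set of chosen strings is not enough information, does not conflict with Theorem 3. Two of its patterns cover $\{0,\dots,4,7\}$ and $\{8,\dots,13\}$. Both keep $5$ and $20$ and they disagree at $7$, so that family is not consistent.

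**Verification provenance.** All statements are proved in the text. The only numerical step is evaluating the closed form of $\gamma$.

**Limitations.** We reprove only the main lower bound of [1], in its model. We do not treat its upper bounds, its results on fixed alphabets, or the released implementation. The gap between $0.3287$ and $0.33862$ remains open.

## A The GreedTok model: locality

We may commit each occurrence as soon as the scan places it. An occurrence is then placed exactly when both its ends are cuts at the moment the scan reaches it. Indeed, earlier occurrences of the same string cannot cover its right end, and an earlier placed one covers its left end exactly when the two overlap.

So the first $t$ steps form a single *pass*. It visits the occurrences of $x_1$, then those of $x_2$, and so on up to $x_t$, each from left to right, and commits those that are valid when visited.

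**Lemma 6 (Locality).** *If an occurrence $P$ of $x$ is valid at time $t$, its cuts are those left by running the same pass on the word $x$ alone.*

*Proof.* Covered positions stay covered, so the ends of $P$ were never covered. Hence every commit that covered a position inside $P$ was contained in $P$. The occurrences contained in $P$ are visited in the same order as in the word $x$, and each such visit reads and changes only positions of $P$, its ends included. The two processes therefore agree visit by visit. ∎

*Proof of Lemma 1.* Let $h_t(x)$ be the number of cuts that the pass leaves inside the word $x$ alone. It is $0$ if $x$ has been chosen, since the pass then commits the whole word. By Lemma 6, every valid occurrence of $x$ has gain $h_t(x)$.

Let $\nu_t(x)$ be the largest count-weighted number of pairwise disjoint valid occurrences of $x$. The scan attains this number: in each word, by induction, its $i$-th occurrence starts no later than the $i$-th occurrence of any disjoint valid family. Thus
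$$\mathrm{Sc}_t(x)=h_t(x)\,\nu_t(x).$$
Both factors are nonincreasing in $t$. So stored scores in the lazy loop are upper bounds, and the lazy loop also accepts a candidate of maximum score. For either loop, $h_t(x)\nu_t(x)\le g_{t+1}$ for every string $x$, chosen or not.

Now let the occurrences in the lemma spell $y$. If $U_P$ and $U_{P'}$ both contain $a$ and $b\ge a+2$, then the stretches from $a$ to $b$ in $P$ and $P'$ are valid occurrences of one string. By Lemma 6 they have the same cuts, so the family is consistent.

For boundedness, let $|S|\ge3$ (smaller sets impose nothing), and let $x$ be the substring of $y$ from $\min S$ to $\max S$. Each $P$ with $U_P\supseteq S$ contains a valid occurrence of $x$ with gain at least $|S|-2$, and these occurrences are pairwise disjoint. Hence
$$(|S|-2)\sum_{P:\,U_P\supseteq S}c_P\ \le\ h_t(x)\nu_t(x)\ \le\ g_{t+1}.\qquad∎$$

## B The recursion: proof of Theorem 5

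Assume $\mathrm{OPT}_k>0$, and fix an optimal family of disjoint occurrences. For each of its at most $k$ strings $y$, apply Lemma 1 and Corollary 4 with $N=|y|-1$. The terms $NW$ add up to $\mathrm{OPT}_k$. The cost $d(U_P)$ counts the covered ends of the characters of $P$, and a position borders at most two characters, so $\sum_Pc_Pd(U_P)\le2G_t$. Summing over $y$ proves (1). Put $z_t=G_t/\mathrm{OPT}_k$.

**Small budgets.** At time $0$, boundedness with $S=C$ gives $g_1\ge NW$ for each $y$, so $z_1\ge1/k$. The line $\beta=1$ gives $\frac12-z_{t+1}\le(1-\frac1k)(\frac12-z_t)$. Hence, for $k\ge2$,
$$z_k\ \ge\ \frac12-\Big(\frac12-\frac1k\Big)\Big(1-\frac1k\Big)^{k-1}.$$
Together with $z_1\ge1$ for $k=1$, this gives the five stated values.

**Every budget.** Let $\varphi(z)=\max_{1\le\beta\le6}\big(\frac\beta{\beta+1}-\beta z\big)$ over integers $\beta$. It is positive and decreasing on $[0,\frac12)$. We may assume $z_k<\frac12$. By (1), $z_{t+1}-z_t\ge\varphi(z_t)/k$, so
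$$\int_0^{z_k}\frac{dz}{\varphi(z)}\ \ge\ \sum_{t<k}\frac{z_{t+1}-z_t}{\varphi(z_t)}\ \ge\ 1 .$$

Lines $\beta$ and $\beta+1$ meet at $z=\frac1{(\beta+1)(\beta+2)}$. As $z$ goes from $0$ to $\frac16$, the function $\varphi$ first follows line $6$, falling from $\frac67$ to $\frac57$. It then follows each line $\beta=5,4,3,2$ in turn, falling from $\frac\beta{\beta+2}$ to $\frac{\beta-1}{\beta+1}$. Therefore
$$\theta:=\int_0^{1/6}\frac{dz}{\varphi(z)}=\frac16\ln\frac65+\frac15\ln\frac{15}{14}+\frac14\ln\frac{10}9+\frac13\ln\frac65+\frac12\ln\frac32 ,$$
that is, $e^\theta=(\frac95)^{1/2}(\frac{10}9)^{1/4}(\frac{15}{14})^{1/5}$. In particular $\theta<1$, so $z_k>\frac16$. Beyond $\frac16$ we have $\varphi(z)=\frac12-z$, and so
$$\theta+\ln\frac{1/3}{1/2-z_k}\ \ge\ 1,\qquad\text{that is,}\qquad z_k\ \ge\ \frac12-\frac{e^\theta}{3e}=\gamma .\qquad∎$$
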